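\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\I}{\mathrm{I}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\title[Free products of nonarchimedean discrete groups]{Free products of nonarchimedean discrete groups via a ramified extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
We give a short proof of Tsouvalas's theorem that, over a discretely valued field $k$, a free product of two discrete (resp. metrically proper) subgroups of $\SL_n(k)$ is again a discrete (resp. metrically proper) subgroup of some $\SL_N(k)$. The embedding is given by one explicit matrix over a ramified extension of $k$, and the norm is exactly multiplicative along reduced words. The dimension drops from $\binom{4n^2+2n}{2n}+1$ to $n^2(n+2)$. The same matrix yields Zariski-dense discrete subgroups of infinite covolume containing a prescribed lattice of $\SL_n(k)$, when $k$ is local.
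\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ with a nontrivial discrete valuation $\val:k\to\mathbb Z\cup\{\infty\}$, and put $|x|=e^{-\val(x)}$. We do not assume that $k$ is complete or locally compact. The norm $\|\cdot\|$ of a matrix or vector is the largest absolute value of its entries. Let $n\geq2$. A subgroup $\Gamma$ of $\SL_n(k)$ is \emph{discrete} if $\|g-\I\|$ is bounded away from $0$ on $\Gamma\smallsetminus\{\I\}$, and \emph{metrically proper} if $\{g\in\Gamma:\|g\|\leq L\}$ is finite for every $L$.

Danciger--Gu\'eritaud--Kassel \cite[Cor. 1.10]{DGK} showed that free products of discrete real matrix groups can be realized as discrete real matrix groups. Over nonarchimedean local fields, Douba--Kubrak--Tsouvalas \cite{DKT} found discrete copies of $\mathbb Z^2\ast\mathbb Z$ in $\SL_3(k)$, and Tsouvalas \cite[Thm. 1.1]{Ts} then proved a general combination theorem over every discretely valued field. The purpose of this note is to give a simpler proof of that theorem, in the following stronger form.

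\begin{theorem}\label{main}
Suppose that $\Gamma_1,\Gamma_2<\SL_n(k)$ are both discrete \textup{(}resp. both metrically proper\textup{)}. For every $N\geq n^2(n+2)$, some discrete \textup{(}resp. metrically proper\textup{)} subgroup of $\SL_N(k)$ is isomorphic to $\Gamma_1\ast\Gamma_2$.
\end{theorem}

The statement in \cite{Ts} is the case $N=\binom{4n^2+2n}{2n}+1$. For $n=2$ and $n=3$ that dimension is $4846$ and $5245787$, while $n^2(n+2)$ is $16$ and $45$. We also recover the refinement \cite[Thm. 3.1]{Ts} for subrings of $k$ and quasi-isometrically embedded subgroups, now in a dimension that does not depend on the subring (Theorem \ref{main-ring}).

The construction also gives the counterexamples of \cite[Thm. 1.2]{Ts} to the nonarchimedean version of a question of Chatterji--Venkataramana \cite[Q. 2]{CV}.

\begin{theorem}\label{dense}
Assume that $k$ is a local field. Let $\Gamma<\SL_n(k)$ be discrete and $N\geq n^2(n+2)$. There are an embedding $\tau:\SL_n(k)\to\SL_N(k)$ and a discrete, Zariski-dense subgroup $\Gamma'<\SL_N(k)$ of infinite covolume such that
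\begin{enumerate}
\item $\Gamma'$ is the free product of $\tau(\Gamma)$ and a nontrivial free group of finite rank, so that $\tau(\Gamma)$ has infinite index in $\Gamma'$;
\item $\Gamma'\cap\tau(\SL_n(k))=\tau(\Gamma)$.
\end{enumerate}
\end{theorem}

In \cite{Ts} this is proved for $N=\binom{n^2+n}{n}+1$, which lies in our range.\footnote{For $n=2$ this number is $16=n^2(n+2)$. For $n\geq3$ we have $\binom{n^2+n}{n}\geq\binom{n^2+n}{3}\geq n^6/6\geq n^2(n+2)$. Also $\binom{4n^2+2n}{2n}\geq\binom{n^2+n}{n}$.} Over polynomial rings only two extra dimensions are needed, which sharpens \cite[Cor. 1.3]{Ts}.

\begin{corollary}\label{poly}
If $\mathsf R$ is an integral domain, then $\SL_{n+2}(\mathsf R[t])$ contains a copy of $\SL_n(\mathsf R[t])\ast\SL_n(\mathsf R[t])$.
\end{corollary}

The results of \cite{Ts} on doubles of free groups are independent of these and are not treated here.

\subsection*{The method and earlier work}
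One needs a single matrix entry that detects the size of every $g-\I$. In \cite[Lem. 2.1]{Ts} the entries of $g$ are raised to a high power, by passing to a symmetric power of the standard representation. For a suitable $\pi\in k$ the terms of $\sum g_{ij}^m\pi^{ni+j}$ then have distinct valuations and cannot cancel. A second auxiliary representation deals with the elements of small norm, and the proof ends with a quantitative ping-pong argument in projective space.

We keep the weights $ni+j$ and the idea of separating valuations, both of which are due to \cite{Ts}. But we take a root of the scalar instead of a power of the entries. The resulting expression is linear in $g-\I$, so it is the corner entry of a conjugate of $\mathrm{diag}(1,g,1)$, and it strictly dominates all other entries. No auxiliary representation is needed, and the ping-pong estimates reduce to the fact that dominant entries multiply. Restriction of scalars brings us back to $k$.

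Tracking a dominant entry is the classical way to prove that free products are linear over a \emph{transcendental} extension; see Nisnevich \cite{Nis}, Wehrfritz \cite{Weh} and Shalen \cite{Sha}. The version closest to ours is that of Douba--Tsouvalas \cite[Thm. 2.1]{DT}. They pack matrix entries into a polynomial in one indeterminate, conjugate by a unipotent matrix involving another, swap two coordinates, and compare degrees. Algebraic extensions of large degree enter this subject in work of Marciniak \cite{Mar}, who embeds free products of subgroups of $\GL_n(F)$ in some $\GL_N(F(t))$ when $[\overline F:F]=\infty$. These results enlarge the field by indeterminates, and so do not give discrete groups over $k$. The point of the present note is that one ramified algebraic element can do the work of all the indeterminates, while also controlling norms.

\section{Preliminary lemmas}

We use the standard fact that a nonarchimedean absolute value extends to any finite field extension \cite[Ch. XII]{Lang}. The matrix norm is ultrametric and submultiplicative, and it is the operator norm for the norm on vectors. A matrix of determinant $1$ has norm at least $1$.

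Throughout, $m:=n^2$ and $r:=n+2$. In this section we fix $a\in k$ such that $|a|>1$ and $\val(a)$ is prime to $m$. Let
\[
K:=k(\theta),\qquad \theta^m=a,
\]
and extend $|\cdot|$ to $K$. Thus $|\theta|=|a|^{1/m}>1$.

\begin{lemma}\label{root}
If $J$ is a set of $m$ consecutive integers and $x_j\in k$ for $j\in J$, then
\begin{equation}\label{orth}
\Big|\sum_{j\in J}x_j\theta^j\Big|=\max_{j\in J}|x_j|\,|\theta|^j .
\end{equation}
\end{lemma}

\begin{proof}
The nonzero terms have valuations $\val(x_j)+j\val(a)/m$. These are distinct modulo $\mathbb Z$, so one term is strictly larger than all the others.
\end{proof}

In particular $1,\theta,\dots,\theta^{m-1}$ is a basis of $K$ over $k$. It identifies $K^r$ with $k^{rm}$ and gives the restriction of scalars $\Res:\Mat_r(K)\to\Mat_{rm}(k)$, an injective ring homomorphism. By \eqref{orth}, the norms of $K^r$ and $k^{rm}$ satisfy $\|y\|_k\leq\|y\|_K\leq|a|\,\|y\|_k$. Passing to operator norms,
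\begin{equation}\label{res}
|a|^{-1}\|M\|\leq\|\Res M\|\leq|a|\,\|M\|\qquad\text{for all }M\in\Mat_r(K).
\end{equation}
If $A$ is a subring of $k$ containing $a$, then $A[\theta]=\bigoplus_{0\leq j<m}A\theta^j$. Since $\det\Res M=N_{K/k}(\det M)$, it follows that $\Res$ maps $\SL_r(A[\theta])$ into $\SL_{rm}(A)$.

Write $E_{pq}$ for the matrix units. We say that $M\in\Mat_r(K)$ \emph{peaks at} $(p,q)$ if
\[
\|M-cE_{pq}\|<|c|\quad\text{for some }c\in K\text{ with }|c|>1 .
\]
Equivalently, the $(p,q)$-entry of $M$ is strictly larger in absolute value than $1$ and than every other entry. In this case $\|M\|=\|M-\I\|=|c|>1$.

\begin{lemma}\label{peak}
If $M$ peaks at $(p,q)$ and $M'$ peaks at $(q,q')$, then $MM'$ peaks at $(p,q')$ and $\|MM'\|=\|M\|\,\|M'\|$.
\end{lemma}

\begin{proof}
Let $c,c'$ be the corresponding scalars. Both summands on the right of
\[
MM'-cc'E_{pq'}=(M-cE_{pq})M'+cE_{pq}(M'-c'E_{qq'})
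\]
have norm less than $|cc'|$.
\end{proof}

Consider the row vector $u:=(\theta^n,\theta^{2n},\dots,\theta^{n^2})$ and the column vector $v:=(\theta,\theta^2,\dots,\theta^n)^{\mathrm t}$. For $g\in\SL_n(k)$ define
\begin{equation}\label{sigma}
\sigma_1(g):=\begin{pmatrix}1&u(g-\I)&u(g-\I)v\\0&g&(g-\I)v\\0&0&1\end{pmatrix}
=T^{-1}\begin{pmatrix}1&&\\&g&\\&&1\end{pmatrix}T,
\quad T:=\begin{pmatrix}1&-u&0\\0&\I&v\\0&0&1\end{pmatrix}.
\end{equation}
Let $\sigma_2(g)$ be the conjugate of $\sigma_1(g)$ by the permutation matrix exchanging the first and last coordinates. Both $\sigma_1$ and $\sigma_2$ are homomorphisms $\SL_n(k)\to\SL_r(K)$.

\begin{proposition}\label{corner}
Let $g\in\SL_n(k)$ satisfy $\|g-\I\|\geq|\theta|^{-1}$. Then $\sigma_1(g)$ peaks at $(1,r)$, $\sigma_2(g)$ peaks at $(r,1)$, and both have norm at least $|\theta|\,\|g\|$.
\end{proposition}

\begin{proof}
It suffices to treat $\sigma_1$. Put $X:=g-\I$. The exponents $ni+j$ with $1\leq i,j\leq n$ are $m$ consecutive integers, so by Lemma \ref{root} the corner entry has absolute value
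\[
\mu:=|uXv|=\Big|\sum_{i,j}X_{ij}\theta^{ni+j}\Big|=\max_{i,j}|X_{ij}|\,|\theta|^{ni+j}.
\]
Hence the entries $\sum_iX_{ij}\theta^{ni}$ of $uX$ and $\sum_jX_{ij}\theta^j$ of $Xv$ have absolute value at most $\mu/|\theta|$. All remaining entries are bounded by $\|g\|$, and
\[
1\leq\|g\|\leq\max\{1,\|X\|\}\leq|\theta|\,\|X\|\leq\mu/|\theta|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

A finitely generated subgroup $\Gamma<\SL_n(k)$, with word length $|\cdot|_\Gamma$, is \emph{quasi-isometrically embedded} if there are $\alpha,\beta>0$ such that
\begin{equation}\label{qi}
\|g\|\,\|g^{-1}\|\geq e^{\alpha|g|_\Gamma-\beta}\qquad\text{for all }g\in\Gamma .
\end{equation}
Such a group is metrically proper, because $\|g^{-1}\|\leq\|g\|^{n-1}$. A metrically proper group is discrete, because $\|g-\I\|\leq1$ implies $\|g\|\leq1$. Theorem \ref{main} is the case $A=k$ of the following.

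\begin{theorem}\label{main-ring}
Let $A$ be a subring of $k$ on which $|\cdot|$ is unbounded, and let $N\geq n^2(n+2)$. If $\Gamma_1,\Gamma_2<\SL_n(A)$ are both discrete, both metrically proper, or both quasi-isometrically embedded, then $\Gamma_1\ast\Gamma_2$ is isomorphic to a subgroup of $\SL_N(A)$ with the same property.
\end{theorem}

\begin{proof}
We may replace $k$ by the fraction field of $A$ and rescale $\val$ so that it maps $k^\times$ onto $\mathbb Z$. Pick $x,y,z\in A$ with $\val(x/y)=1$ and $|z|>1$, and let $a:=xy^{m-1}z^{mj}\in A$ with $j$ large. Then $\val(a)\equiv1\pmod m$, and $|\theta|=|a|^{1/m}$ is as large as we wish. Since the $\Gamma_i$ are discrete, we can arrange that $|\theta|>1$ and
\begin{equation}\label{choice}
\|g-\I\|\geq|\theta|^{-1}\qquad\text{for all }g\in(\Gamma_1\cup\Gamma_2)\smallsetminus\{\I\}.
\end{equation}
In the quasi-isometric case we take $\alpha,\beta$ valid for both groups, and also require $|\theta|^2\geq e^\beta$.

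Let $\sigma:\Gamma_1\ast\Gamma_2\to\SL_r(A[\theta])$ be the homomorphism equal to $\sigma_i$ on $\Gamma_i$, and let $\gamma=g_1\cdots g_\ell$ be a reduced word with $\ell\geq1$. By Proposition \ref{corner}, the matrices $\sigma(g_1),\dots,\sigma(g_\ell)$ peak alternately at $(1,r)$ and $(r,1)$. By Lemma \ref{peak}, their product peaks and
\begin{equation}\label{word}
\|\sigma(\gamma)-\I\|=\|\sigma(\gamma)\|=\prod_{i=1}^\ell\|\sigma(g_i)\|\geq|\theta|^\ell\prod_{i=1}^\ell\|g_i\|>1 .
\end{equation}
Thus $\sigma$ is faithful and has discrete image.

If $\|\sigma(\gamma)\|\leq L$, then \eqref{word} gives $\ell\leq\log L/\log|\theta|$ and $\|g_i\|\leq L$ for all $i$. When the $\Gamma_i$ are metrically proper, this leaves finitely many possibilities for $\gamma$.

When the $\Gamma_i$ are quasi-isometrically embedded, generate $\Gamma_1\ast\Gamma_2$ by the union of their generating sets. Applying \eqref{word} to $\gamma$ and $\gamma^{-1}$, and then \eqref{qi}, we get
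\[
\|\sigma(\gamma)\|\,\|\sigma(\gamma)^{-1}\|\geq\prod_{i=1}^\ell|\theta|^2\|g_i\|\,\|g_i^{-1}\|\geq e^{\alpha|\gamma|_{\Gamma_1\ast\Gamma_2}} .
\]

By \eqref{res}, all these properties pass to $\Res\circ\,\sigma$, which takes values in $\SL_{rm}(A)$. They are unaffected by adding an identity block of size $N-rm$.
\end{proof}

This completes the proof of Theorem \ref{main}. We turn to the two applications.

\begin{proof}[Proof of Theorem \ref{dense}]
Let $s:=N^2$. Choose $c_{\pm1},\dots,c_{\pm s}\in k$ with pairwise distinct absolute values, all greater than $1$. As above, choose $\theta$ so that \eqref{choice} holds for $\Gamma$ and $|\theta|>|c_i|$ for all $i$.

Give the $N$-dimensional $k$-vector space $V:=K^r\oplus k^{N-rm}$ the maximum norm, and give $\End_k(V)$ the operator norm. By \eqref{orth}, the latter is equivalent to the usual norm of $\Mat_N(k)$. Extend the operators $cE_{pq}$, $c\in K$, by zero on the second summand. Then the definition of peaking, Lemma \ref{peak} and its proof apply verbatim in $\End_k(V)$, and peaking at $(p,q)$ is an open condition. Extend elements of $\SL_r(K)$ by the identity on the second summand, so that $\sigma_1$ becomes an embedding $\tau:\SL_n(k)\to\SL(V)=\SL_N(k)$.

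For $c\in k$ let $x(c):=\I+cE_{1r}$. By \eqref{sigma} we have $x(c)\tau(g)=\tau(g)x(c)=\tau(g)+cE_{1r}$. So Proposition \ref{corner} shows that, for $g\in\Gamma$ and $|c|<|\theta|$,
\begin{equation}\label{twist}
\tau(g)x(c)\text{ peaks at }(1,r)\quad\text{whenever }g\neq\I\text{ or }|c|>1 .
\end{equation}
Let $U$ be the set of $b\in\SL(V)$ such that both $b$ and $b^{-1}$ peak at $(r,1)$. It is open and contains $\I+\theta E_{r1}$. Given any $b_1,\dots,b_s\in U$, put $b_{-i}:=b_i^{-1}$ and
\[
h_i:=x(c_i)\,b_i\,x(-c_{-i})\quad(i=\pm1,\dots,\pm s),\qquad\Gamma':=\langle\tau(\Gamma),h_1,\dots,h_s\rangle .
\]
Note that $h_{-i}=h_i^{-1}$.

\smallskip
\noindent\emph{Discreteness and assertions \textup{(1)}, \textup{(2)}.} Let $F_s$ be the free group of rank $s$. Under the natural map $\Gamma\ast F_s\to\Gamma'$, an element outside $\Gamma$ is sent to a product
\[
\gamma=\tau(g_0)h_{i_1}\tau(g_1)\cdots h_{i_\ell}\tau(g_\ell),\qquad\ell\geq1,\quad g_j\in\Gamma,
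\]
in which $g_j\neq\I$ whenever $0<j<\ell$ and $i_{j+1}=-i_j$. Regroup it as $\gamma=y_0b_{i_1}y_1\cdots b_{i_\ell}y_\ell$, where
\[
y_0=\tau(g_0)x(c_{i_1}),\qquad y_j=\tau(g_j)x(c_{i_{j+1}}-c_{-i_j})\ \ (0<j<\ell),\qquad y_\ell=\tau(g_\ell)x(-c_{-i_\ell}).
\]
By \eqref{twist} every $y_j$ peaks at $(1,r)$. By Lemma \ref{peak} so does $\gamma$, whence $\|\gamma-\I\|>1$. The same inequality holds for $\tau(g)$ with $g\in\Gamma\smallsetminus\{\I\}$. Therefore $\Gamma'$ is discrete and $\Gamma\ast F_s\to\Gamma'$ is an isomorphism, which gives (1).

Next, $y_0^{-1}\gamma y_\ell^{-1}$ peaks at $(r,1)$, so it does not fix the first basis vector $e_1$ of $K^r$. But $y_0$, $y_\ell$ and all of $\tau(\SL_n(k))$ fix $e_1$. Hence $\gamma\notin\tau(\SL_n(k))$, which gives (2).

\smallskip
\noindent\emph{Zariski density.} We choose the $b_i$ one at a time, by a standard dimension argument (compare \cite{Tits}). Each $h_i$, $1\leq i\leq s$, ranges over a nonempty open subset of $\SL_N(k)$, and such a subset is Zariski-dense in $\SL_N(\overline k)$. Let $H_j$ be the identity component of the Zariski closure of $\langle h_1,\dots,h_j\rangle$ in $\SL_N(\overline k)$. As $h_1$ has infinite order, $\dim H_j\geq1$. If $H_j\neq\SL_N(\overline k)$, then $H_j$ is not normal, since proper normal subgroups of $\SL_N(\overline k)$ are finite. Its normalizer is then a proper Zariski-closed subgroup, and we choose $h_{j+1}$ outside it. Since $h_{j+1}$ normalizes $H_{j+1}\supseteq H_j$, this forces $\dim H_{j+1}>\dim H_j$. As $s>\dim\SL_N$, we end with $H_s=\SL_N(\overline k)$.

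\smallskip
\noindent\emph{Infinite covolume.} For $N\geq3$, lattices in $\SL_N(k)$ have Kazhdan's property (T), and hence finite abelianization \cite[Thm. 1.4.15, Thm. 1.7.1, Cor. 1.3.6]{BHV}. The group $\Gamma'$ surjects onto $\mathbb Z$, so it is not a lattice.
\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
Let $k$ be the fraction field of $\mathsf R[t]$ with $\val=-\deg$, and take $a=t$. Every $g\neq\I$ in $\SL_n(\mathsf R[t])$ has $\|g-\I\|\geq1$, so \eqref{choice} holds for $\Gamma_1=\Gamma_2=\SL_n(\mathsf R[t])$. By \eqref{word}, $\sigma$ embeds $\Gamma_1\ast\Gamma_2$ in $\SL_{n+2}(\mathsf R[\theta])$. Finally, $\mathsf R[\theta]=\mathsf R[t^{1/m}]$ is isomorphic to $\mathsf R[t]$.
\end{proof}

\begin{remark}
Restriction of scalars is also unnecessary when $k=F((t^{-1}))$ is a field of Laurent series, for instance a local field of positive characteristic. Take $a=t^j$ with $j$ large and prime to $m$. Then $K=F((t^{-1/m}))$ is isomorphic to $k$ as a valued field, up to rescaling the valuation. For these fields Theorem \ref{main} therefore holds for every $N\geq n+2$.
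\end{remark}

\end{document}
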